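\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cDes}{cDes}
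\DeclareMathOperator{\maj}{maj}

\begin{document}

\title[Twisted divisor classes extend the parking space]{Twisting divisor classes to extend the parking space of every graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berget and Rhoades extended the parking function representation of $S_{n-1}$ to a graded representation of $S_n$, and left its graded structure open. Their construction applies to any connected graph. We determine the resulting graded representation for every graph: its part of degree at most $k$ is the monomial representation on effective divisor classes of degree $k$, twisted by an explicit character. This proves Woodruff's conjecture that the parking space of every graph extends. For complete graphs we obtain a positive tableau rule for the part of degree at most $k$. When $n$ is prime and the shape is not a hook, we obtain a positive formula in each single degree.
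\end{abstract}

\maketitle

\section{Introduction}

Berget and Rhoades \cite{BR14} found a graded $S_n$-module whose restriction to $S_{n-1}$ is the parking function representation, graded by area. They identified its pieces in the lowest degrees and in the top degree, and asked for a description of the others. Konvalinka, Sulzgruber and Tewari \cite{KST} showed that the lattice points of the trimmed permutahedron also extend the parking space. Reineke, Rhoades and Tewari \cite{RRT23} then proved that the two extensions are isomorphic. Both results forget the grading. Generating functions for the graded character appeared recently in \cite{LRV26,GCDM}, but they do not provide a positive combinatorial model.

We work with an arbitrary connected graph $G$ on $[n]$, with multiple edges allowed and no loops. Let $E$ be its edge set and let $g=|E|-n+1$. For $Y\subseteq E$ put $p(Y)=\prod_{uv\in Y}(x_u-x_v)$, which is defined up to sign. The \emph{slim subgraph space} of Postnikov and Shapiro \cite{PS04} is
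\[
V(G)=\mathrm{span}_{\bC}\{p(Y)\mid ([n],E\setminus Y)\text{ is connected}\}.
\]
It is a graded representation of the group $\Aut(G)\leq S_n$, and it is isomorphic as such to the central zonotopal algebra of $G$. The Berget--Rhoades module is $V(K_n)$. We write $V_k(G)$ for the piece of degree $k$ and $V_{\leq k}(G)=\bigoplus_{j\leq k}V_j(G)$.

Let $\Eff_k(G)$ be the set of chip-firing classes of effective divisors of degree $k$. Merino's theorem \cite{Mer97} can be phrased as the equality $\dim V_{\leq k}(G)=|\Eff_k(G)|$. The two sides need not agree as representations, and this already fails for $G=K_3$ and $k=3$. The remedy is to view a divisor class $c$ as a configuration of $n$ labeled points on a circle. An automorphism that fixes $c$ rotates this configuration. The angle of rotation, together with a sign, defines a linear character $\chi_c$ of $\Stab(c)$; see \eqref{eqn:chi}. Our main result says that this twist is the only correction needed.

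\begin{theorem}\label{thm:main}
For every connected graph $G$ and every $k\geq0$, there is an isomorphism of $\Aut(G)$-modules
\[
V_{\leq k}(G)\;\cong\bigoplus_{c\in \Eff_k(G)/\Aut(G)}\Ind_{\Stab(c)}^{\Aut(G)}\chi_c .
\]
\end{theorem}

The theorem determines every $V_k(G)$. It is often easy to see that the twist disappears.

\begin{corollary}\label{cor:permutation}
Let $\Gamma$ be a subgroup of $\Aut(G)$.
\begin{enumerate}
\item If $k-g+1$ and the sizes of the $\Gamma$-orbits on $[n]$ have greatest common divisor $1$, then $V_{\leq k}(G)$ is isomorphic to the permutation representation of $\Gamma$ on $\Eff_k(G)$.
\item If $\Gamma$ has an orbit of size $r$ on $[n]$, then $V_{k-r+1}(G)\oplus\cdots\oplus V_k(G)$ is a sum of $\Gamma$-modules induced from linear characters.
\item If $\Gamma$ fixes a vertex $v$, then $V_k(G)$ is isomorphic to the permutation representation of $\Gamma$ on the $G$-parking functions with root $v$ and degree $k$.
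\end{enumerate}
\end{corollary}

The case $k=g$ of part (1) is the isomorphism of \cite{RRT23} between $V(G)$ and the span of the break divisors. For $K_n$ these are the lattice points studied in \cite{KST}. Part (3) is the theorem of Berget and Rhoades when $G=K_n$. Woodruff \cite{Woo26} proved the analogous statement for complete bipartite graphs, and conjectured that $V(G)$ extends the parking space of every simple graph $G$. Part (3) proves this conjecture, with the grading and with multiple edges allowed.

\medskip

We then specialize to the graph $K_n^m$, which has $m\geq1$ edges between each pair of vertices. Theorem~\ref{thm:cumulative} gives, for all $n$, $m$, $k$ and $\lambda$, the multiplicity of the Specht module $S^\lambda$ in $V_{\leq k}(K_n^m)$ as a number of semistandard tableaux. When $n$ is prime we can separate the degrees without subtracting. For $J\subseteq[n]$ let $[i\in J]$ be the indicator of $i\in J$, and define
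\[
Y_J=\{y\in\bN^n\mid y_{i+1}\leq y_i+m-[i\in J]\text{ for all }i\in\bZ/n\},
\]
\[
B_J(q)=(1-q)\sum_{y\in Y_J}q^{y_1+\cdots+y_n}.
\]

\begin{theorem}\label{thm:prime}
Let $n$ be prime. If $\varnothing\neq J\subsetneq[n]$, then $B_J(q)$ is a polynomial with nonnegative coefficients. For every partition $\lambda$ of $n$ that is not a hook,
\[
\sum_{k}q^k\,\langle \Frob V_k(K_n^m),s_\lambda\rangle
=q^{g}\sum_{\substack{T\in\SYT(\lambda)\\ \maj(T)\equiv1\ (\mathrm{mod}\ n)}}B_{\cDes(T)}(q^{-1}),
\]
where $\cDes$ is the cyclic descent set of Adin, Reiner and Roichman \cite{ARR20}.
\end{theorem}

Since $B_J(0)=1$, the coefficient of $q^g$ is the Kra\'skiewicz--Weyman multiplicity \cite{KW01} of $S^\lambda$ in the Lie representation. We do not obtain a positive single-degree formula for composite $n$ or for an individual hook. In those cases our result is the difference of two tableau counts.

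\medskip

We prove Theorem~\ref{thm:main} by computing one twisted Euler characteristic on a torus in two ways. Several ingredients are borrowed. Lemma~\ref{lem:decomposition} is a form of the decomposition by flats in \cite{Ter02,Ber10}. The complexes in Lemma~\ref{lem:contractible} are of the kind used to resolve toppling ideals \cite{MS16}, and their contractibility comes from the tropical convexity of linear systems \cite{HMY12}. For complete graphs, the cyclic words we meet are close to those of Reineke \cite{Rei12}, who used them to compute Donaldson--Thomas invariants of loop quivers.

\section{The setup}\label{sec:setup}

Our notation for symmetric functions and tableaux follows \cite[Chapter 7]{St99}. We write $m_{uv}$ for the number of edges between $u$ and $v$, so that $\Aut(G)$ consists of the permutations of $[n]$ preserving these numbers. It acts on functions by $(\gamma\phi)(v)=\phi(\gamma^{-1}v)$, and on $S=\bC[x_1,\dots,x_n]$ by permuting the variables. For a graded module $W$ put $\tr_q(\gamma\mid W)=\sum_kq^k\tr(\gamma\mid W_k)$.

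\subsection{The spaces \texorpdfstring{$W_\sigma$}{W sigma}}
The Hilbert series of $V(G)$ is $q^gT_G(1,q^{-1})$, where $T_G$ is the Tutte polynomial; see \cite{PS04} and \cite[Section 2]{RRT23}. Equivalently, it is
\begin{equation}\label{eqn:hilb}
\sum_{H}q^{|E\setminus H|}(1-q)^{|H|-n+1},
\end{equation}
summed over the edge sets $H$ of connected spanning subgraphs.

Let $\sigma$ be a set partition of $[n]$. Write $p_\sigma$ for the product of the $x_u-x_v$ over all edges joining different blocks, and put $x_B=\sum_{v\in B}x_v$. Let $W_\sigma$ be the span of the products $p(Y)F$, where $F\in\bC[x_B\mid B\in\sigma]$ and the connected components of $([n],E\setminus Y)$ are the blocks of $\sigma$. Thus
\begin{equation}\label{eqn:W}
W_\sigma=p_\sigma\cdot\bigotimes_{B\in\sigma}\bigl(V(G[B])\otimes\bC[x_B]\bigr),
\end{equation}
where $V(G[B])=0$ if $G[B]$ is disconnected. We write $\sigma\leq\pi$ if $\sigma$ refines $\pi$.

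\begin{lemma}\label{lem:decomposition}
For every set partition $\pi$ of $[n]$ we have $p_\pi S=\bigoplus_{\sigma\leq\pi}W_\sigma$.
\end{lemma}

\begin{proof}
We first show that $S=\bigoplus_\sigma W_\sigma$, without assuming that $G$ is connected. The sum of the $W_\sigma$ contains $1$. Take a generator $p(Y)F$ of $W_\sigma$. The linear forms in $S$ are spanned by the $x_B$ with $B\in\sigma$ and the $x_u-x_v$ with $uv\in E\setminus Y$. Multiplication by $x_B$ preserves $W_\sigma$. Multiplication by $x_u-x_v$ adds an edge to $Y$. The new components form a partition $\sigma'\leq\sigma$, and each $x_B$ is a sum of forms $x_{B'}$ with $B'\in\sigma'$, so the product lies in $W_{\sigma'}$. Hence the sum is an ideal containing $1$, and it equals $S$.

By \eqref{eqn:hilb} and \eqref{eqn:W}, the Hilbert series of $W_\sigma$ is
\[
(1-q)^{-n}\sum_H q^{|E\setminus H|}(1-q)^{|H|},
\]
summed over the $H\subseteq E$ with components $\sigma$. These series add up to $(1-q)^{-n}$, so the sum is direct.

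Now apply this to the graph obtained from $G$ by deleting the edges between different blocks of $\pi$, and multiply by $p_\pi$.
\end{proof}

\subsection{Divisor classes and the characters \texorpdfstring{$\chi_c$}{chi c}}
Let $\bT$ be the torus of functions $[n]\to\bR/\bZ$ modulo constant functions. For $t\in\bT$, let $\pi(t)$ be the partition of $[n]$ into level sets of $t$. Put $p_t=p_{\pi(t)}$, and let $e(t)=\deg p_t$ be the number of edges $uv$ with $t(u)\neq t(v)$.

Suppose that $\gamma\in\Aut(G)$ fixes $t$. Then a function representing $t$ satisfies $\gamma t=t+\rho$ for a constant $\rho=\rho_t(\gamma)\in\bR/\bZ$, which we call the \emph{rotation number}. Moreover $\gamma p_t=\varepsilon_t(\gamma)p_t$ for a sign $\varepsilon_t(\gamma)$. Both are homomorphisms on $\Stab(t)$, so
\begin{equation}\label{eqn:chi}
\chi_t(\gamma)=\varepsilon_t(\gamma)\exp\bigl(2\pi i\rho_t(\gamma)\bigr)
\end{equation}
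is a linear character of $\Stab(t)$.

Consider an orbit $O$ of $\langle\gamma\rangle$ on the unordered pairs $\{u,v\}$. Put $m_O=m_{uv}$, and call $O$ \emph{reversed} if $\gamma^{|O|}$ exchanges $u$ and $v$.

\begin{lemma}\label{lem:sign}
Let $\gamma$ fix $t$, and let $d$ be the order of $\rho=\rho_t(\gamma)$ in $\bR/\bZ$.
\begin{enumerate}
\item We have $\varepsilon_t(\gamma)=\prod_O(-1)^{m_O}$, over the reversed orbits with $|O|\rho\neq0$. In particular $\chi_t(\gamma)$ depends only on $\gamma$ and $\rho$, and it equals $1$ when $\rho=0$.
\item Every cycle length of $\gamma$ is divisible by $d$, and $e(t)\equiv g-1\pmod d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product of the $(x_u-x_v)^{m_O}$ over $O$ is multiplied by $(-1)^{m_O}$ if $O$ is reversed, and is fixed otherwise. For a reversed orbit we have $t(u)-t(v)=\pm|O|\rho$, so the orbit contributes to $p_t$ exactly when $|O|\rho\neq0$. This gives (1).

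A cycle of length $\ell$ forces $\ell\rho=0$, so $d$ divides $\ell$, and hence $d$ divides $n$. If $t(u)=t(v)$, then each application of $\gamma$ shifts the common value by $-\rho$, so the orbit of $\{u,v\}$ has size divisible by $d$. Therefore $e(t)\equiv|E|\equiv g-1\pmod d$.
\end{proof}

A \emph{divisor} is an element $D\in\bZ^n$. Its degree is the sum of its entries, and it is \emph{effective} if $D\geq0$. The Laplacian is
\[
(\Delta\phi)(v)=\sum_um_{uv}\bigl(\phi(v)-\phi(u)\bigr).
\]
Let $\Pic^k(G)$ be the set of divisors of degree $k$ modulo $\Delta(\bZ^n)$. Then $\Eff_k(G)\subseteq\Pic^k(G)$ is the set of classes that contain an effective divisor.

Given $c=[D]\in\Pic^k(G)$, solve $\Delta\psi=D-\frac kn\one$ over $\bR$, and let $t(c)$ be the image of $\psi$ in $\bT$. The kernel of $\Delta$ consists of the constants, so $c\mapsto t(c)$ is a well-defined equivariant injection $\Pic^k(G)\to\bT$. We set
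\[
\rho_c=\rho_{t(c)},\qquad \chi_c=\chi_{t(c)}.
\]

Write $\bar f$ for the mean value of a function $f$. If $\gamma D=D+\Delta f$ with $f\in\bZ^n$, then $\gamma\psi-\psi-f$ is constant. Since $\gamma\psi$ and $\psi$ have the same mean, this constant is $-\bar f$. Thus
\begin{equation}\label{eqn:mean}
\rho_c(\gamma)=-\bar f \pmod \bZ.
\end{equation}

\begin{example}
Let $G=K_3$ and $k=3$. The three classes are represented by $(1,1,1)$, $(2,1,0)$ and $(2,0,1)$. The first has $t=0$ and trivial character. The second has $t=(\frac13,0,-\frac13)$. Its stabilizer is the cyclic group of order $3$, and its character is nontrivial. The right side of Theorem~\ref{thm:main} therefore has Frobenius characteristic $s_3+s_{21}$, which is that of $V(K_3)$. The untwisted permutation representation gives $2s_3+s_{111}$.
\end{example}

\section{The character of \texorpdfstring{$V_{\leq k}(G)$}{V(G) in degrees at most k}}\label{sec:character}

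Fix $\gamma\in\Aut(G)$. We write $\eu$ for the Euler characteristic with compact supports, which assigns $(-1)^j$ to an open cell of dimension $j$. It is additive, and it agrees with the usual Euler characteristic on compact polyhedra. For a function $F$ with finitely many values and polyhedral level sets, put $\int F\,d\eu=\sum_zz\cdot\eu(F^{-1}(z))$. We evaluate
\begin{equation}\label{eqn:Theta}
\Theta(q)=\tr_q(\gamma\mid S)\int_{\bT^\gamma}\chi_t(\gamma)\,q^{e(t)}\,d\eu
\end{equation}
in two ways. Here $\bT^\gamma$ is the set of fixed points. It is a closed subgroup of $\bT$, and $t\mapsto\rho_t(\gamma)$ is a continuous homomorphism on it with finite image.

\begin{lemma}\label{lem:first}
We have $\Theta(q)=\tr_q(\gamma\mid V(G))/(1-q)$.
\end{lemma}

\begin{proof}
For $t\in\bT^\gamma$, Lemma~\ref{lem:decomposition} gives
\[
\varepsilon_t(\gamma)q^{e(t)}\tr_q(\gamma\mid S)=\tr_q(\gamma\mid p_tS)=\sum_{\sigma\leq\pi(t),\ \gamma\sigma=\sigma}\tr_q(\gamma\mid W_\sigma).
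\]
The condition $\sigma\leq\pi(t)$ says that $t$ lies in the subtorus $\bT_\sigma$ of functions that are constant on the blocks of $\sigma$. Hence
\begin{equation}\label{eqn:over_sigma}
\Theta(q)=\sum_{\gamma\sigma=\sigma}\tr_q(\gamma\mid W_\sigma)\int_{\bT_\sigma^\gamma}\exp\bigl(2\pi i\rho_t(\gamma)\bigr)\,d\eu .
\end{equation}

Suppose that $\gamma$ has at least two orbits on the blocks of $\sigma$. The real multiples of the indicator function of one orbit form a circle in $\bT_\sigma^\gamma$. So every component of $\bT_\sigma^\gamma$ is a translate of a torus of positive dimension. The integrand is constant on components, and the integral vanishes.

Suppose instead that $\gamma$ permutes the $\ell$ blocks of $\sigma$ cyclically. Then a point of $\bT_\sigma^\gamma$ is determined by its rotation number, which can be any element of $\frac1\ell\bZ/\bZ$. The integral is the sum of all $\ell$-th roots of unity, and it vanishes unless $\ell=1$.

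Only the partition with one block survives in \eqref{eqn:over_sigma}. For it, $W_\sigma=V(G)\otimes\bC[x_1+\cdots+x_n]$.
\end{proof}

For the second evaluation we round the Laplacian up. Given $\phi\in\bR^n/\bR\one$, define the divisor
\[
A(\phi)(v)=\sum_um_{uv}\bigl\lceil\phi(v)-\phi(u)\bigr\rceil .
\]
The map $A$ commutes with $\Aut(G)$. If $f\in\bZ^n$ and $t$ is the image of $\phi$ in $\bT$, then
\begin{equation}\label{eqn:A}
A(\phi+f)=A(\phi)+\Delta f,\qquad \deg A(\phi)=e(t).
\end{equation}
The second equality holds because $\lceil z\rceil+\lceil-z\rceil$ is $0$ for integers $z$ and $1$ otherwise.

The hyperplanes $\phi(u)-\phi(v)\in\bZ$, taken over all pairs $u\neq v$, triangulate $\bR^n/\bR\one$. The vertices of this triangulation are the integer points. For a divisor $D$ put
\[
X_D=\{\phi\in\bR^n/\bR\one\mid A(\phi)\leq D\}.
\]

\begin{lemma}\label{lem:contractible}
The set $X_D$ is a finite subcomplex. It is contractible if $D$ is equivalent to an effective divisor, and it is empty otherwise.
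\end{lemma}

\begin{proof}
The coordinates of $A$ are lower semicontinuous and constant on open simplices, so $X_D$ is a subcomplex. On $X_D$ we have $\Delta\phi\leq A(\phi)\leq D$, while the entries of $\Delta\phi$ sum to zero. So $\Delta\phi$ is bounded on $X_D$. Since $G$ is connected, $X_D$ is bounded. It is nonempty exactly when it contains a vertex, that is, when $D-\Delta f\geq0$ for some $f\in\bZ^n$.

Suppose that $\phi,\psi\in\bR^n$ represent points of $X_D$, and let $\eta=\max(\phi,\psi)$. If $\eta(v)=\phi(v)$, then $\eta(v)-\eta(u)\leq\phi(v)-\phi(u)$ for all $u$. Hence $A(\eta)(v)\leq A(\phi)(v)\leq D(v)$. The same argument applies if $\eta(v)=\psi(v)$, so $\eta$ represents a point of $X_D$.

Now fix $\psi$, and represent each point of $X_D$ by the function $\phi$ with mean zero. For large $R$, the maps $\phi\mapsto\max(\phi,\psi+s\one)$ with $-R\leq s\leq R$ give a homotopy from the identity to a constant map.
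\end{proof}

\begin{lemma}\label{lem:second}
The coefficient of $q^k$ in $\Theta(q)$ is $\sum_c\chi_c(\gamma)$, summed over the classes $c\in\Eff_k(G)$ fixed by $\gamma$.
\end{lemma}

\begin{proof}
Let
\[
\mathcal X=\{(t,F)\in\bT\times\bN^n\mid e(t)+\deg F=k\}.
\]
The series $\tr_q(\gamma\mid S)$ counts the $\gamma$-invariant $F\in\bN^n$ by degree. So the coefficient in question is $\int_{\mathcal X^\gamma}\chi_t(\gamma)\,d\eu$.

Send $(t,F)$ to the class of $A(\phi)+F$, where $\phi$ is any lift of $t$. By \eqref{eqn:A}, this is a well-defined equivariant map $\mathcal X\to\Pic^k(G)$. Each point in the fiber over $c=[D]$ has exactly one lift $\phi\in\bR^n/\bR\one$ with $A(\phi)+F=D$. The fiber is therefore identified with $X_D$, one open simplex at a time. In particular it is empty unless $c\in\Eff_k(G)$.

Points of $\mathcal X^\gamma$ lie over fixed classes. Let $c=[D]\in\Eff_k(G)$ be fixed, and write $\gamma D=D+\Delta f$ with $f\in\bZ^n$. By \eqref{eqn:A}, the action of $\gamma$ on the fiber becomes the map $\phi\mapsto\gamma\phi-f$ of $X_D$. This is a simplicial automorphism of a finite contractible complex. The Euler characteristic of its fixed set equals its Lefschetz number, which is $1$.

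At a fixed point, the function $\gamma\phi-\phi-f$ is constant. Taking means shows that the constant is $-\bar f$. By \eqref{eqn:mean} we get $\rho_t(\gamma)=\rho_c(\gamma)$, and Lemma~\ref{lem:sign}(1) gives $\chi_t(\gamma)=\chi_c(\gamma)$. The fiber over $c$ thus contributes $\chi_c(\gamma)$ to the integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:first}, the coefficient of $q^k$ in $\Theta(q)$ is the trace of $\gamma$ on $V_{\leq k}(G)$. The characters $\chi_c$ satisfy $\chi_{\delta c}(\delta\gamma\delta^{-1})=\chi_c(\gamma)$ for $\delta\in\Aut(G)$. So by Lemma~\ref{lem:second}, the same coefficient is the trace of $\gamma$ on the sum of induced modules. The two representations have the same character.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:permutation}]
Theorem~\ref{thm:main} restricts to the same formula for $\Gamma$, with $\Gamma$-orbits and stabilizers in $\Gamma$.

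(1) Let $\gamma\in\Gamma$ fix $c=[D]\in\Pic^k(G)$, and let $d$ be the order of $\rho_c(\gamma)$. By Lemma~\ref{lem:sign}(2), $d$ divides all cycle lengths of $\gamma$. Hence it divides the sizes of all $\Gamma$-orbits.

Write $\gamma D=D+\Delta f$ and $\Delta\psi=D-\frac kn\one$. Then $\gamma\psi=\psi+f$ modulo constants, so $\gamma A(\psi)=A(\psi)+\Delta f$. The divisor $D-A(\psi)$ is therefore $\gamma$-invariant, and its degree is divisible by $d$. It follows that
\[
k\equiv e(t(c))\equiv g-1\pmod d.
\]
The hypothesis forces $d=1$, and then $\chi_c(\gamma)=1$ by Lemma~\ref{lem:sign}(1).

(2) Let $F$ be the indicator function of the orbit. Adding $F$ gives a $\Gamma$-equivariant injection $\Eff_{k-r}(G)\to\Eff_k(G)$. By \eqref{eqn:mean} it preserves rotation numbers, so it preserves the characters. The module in question is thus the sum of the induced modules indexed by the orbits outside the image.

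(3) Every class contains a unique divisor whose restriction to $[n]\setminus\{v\}$ is a $G$-parking function with root $v$. The class is effective exactly when this divisor is nonnegative at $v$ \cite[Section 3]{BN07}. So $\Eff_k(G)$ is in $\Gamma$-equivariant bijection with the parking functions of degree at most $k$. Part (1) applies for every $k$, since $\Gamma$ has an orbit of size $1$. Subtracting the characters for $k$ and $k-1$ finishes the proof.
\end{proof}

\section{The Berget--Rhoades module}\label{sec:complete}

From now on $G=K_n^m$, so that $g=m\binom n2-n+1$. We drop $G$ from the notation.

\subsection{Necklaces and semistandard tableaux}
A \emph{height word} is a sequence $\ba\in\bZ^n$, indexed by $\bZ/n$, whose \emph{gaps} $a_{i+1}-a_i+m$ are all nonnegative. Its \emph{degree} is $m\binom n2+\sum_ia_i$. A \emph{necklace} is a height word up to cyclic rotation. We attach the following data to $\ba$.
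\begin{itemize}
\item $I(\ba)$ is the set of indices $i$ at which the gap is positive. It is nonempty, since the gaps sum to $mn$.
\item $\mu(\ba)$ is the partition of $n$ whose parts are the distances between cyclically consecutive elements of $I(\ba)$.
\item $d(\ba)$ is the number of cyclic rotations that fix $\ba$.
\item $r(\ba)$ equals $1+d(\ba)/2$ if $d(\ba)$ is even and $mn/d(\ba)$ is odd. Otherwise it equals $1$.
\end{itemize}

\begin{lemma}\label{lem:necklace}
The $S_n$-orbits on $\Pic^k$ are in bijection with the necklaces of degree $k$. The orbit of $\ba$ lies in $\Eff_k$ exactly when $\max_ia_i\geq0$.

Put $\mu=\mu(\ba)$ and $d=d(\ba)$. The stabilizer of a class $c$ in this orbit is $S_\mu\rtimes\langle\tau\rangle$, where $\tau$ has $n/d$ cycles of length $d$ and permutes the blocks of $S_\mu$ in orbits of size $d$. The character $\chi_c$ is trivial on $S_\mu$, and $\chi_c(\tau)=\exp(2\pi i\,r(\ba)/d)$.
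\end{lemma}

\begin{proof}
Here $\Delta f=mn\,f-mn\bar f\,\one$, so $t([D])$ is the image of $D/mn$. Replace $D$ by $D-\Delta\lfloor D/mn\rfloor$. The entries now lie in an interval of length $mn$, and they remain nonnegative if they were so before. After permuting coordinates we may assume that
\[
D_1\leq\cdots\leq D_n\leq D_1+mn.
\]
Divisors of this form correspond bijectively to height words of the same degree, by $a_i=D_i-m(i-1)$.

The gaps of $\ba$ are $D_2-D_1,\dots,D_1+mn-D_n$. Up to the factor $mn$, they are the spacings between consecutive points of the configuration $t([D])$ on the circle. Their cyclic sequence is a complete invariant of the $S_n$-orbit of $t([D])$, and hence of the orbit of $[D]$. A height word is determined by its gaps and its degree, so we obtain the bijection.

If the class is effective, the construction gives $a_1=D_1\geq0$. Conversely, if some entry of $\ba$ is nonnegative, rotate it to the first position. The corresponding $D$ is then effective.

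A permutation fixes $t(c)$ exactly when it induces a rotation of the configuration. Those inducing the trivial rotation permute coincident points, and they form $S_\mu$. The rotations preserving the configuration form a cyclic group of order $d$. Let $\tau$ have rotation number $1/d$ and map each level set to the next in an order-preserving way.

If $d$ is odd, then $\tau$ has no reversed orbits of pairs. If $d$ is even, it has $n/d$ of them, each of size $d/2$. Lemma~\ref{lem:sign}(1) now gives the values of $\chi_c$.
\end{proof}

Let $\widetilde H_\mu(q)=\sum_Tq^{\mathrm{cocharge}(T)}s_{\mathrm{shape}(T)}$, summed over the semistandard tableaux of content $\mu$. We use a theorem of Lascoux, Leclerc and Thibon \cite{LLT94}, stated here in the cocharge normalization. If $\mu$ is obtained by repeating each part of $\nu$ exactly $\ell$ times, and $\omega$ is a primitive $\ell$-th root of unity, then
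\begin{equation}\label{eqn:LLT}
\widetilde H_\mu(\omega)=p_\ell[h_\nu].
\end{equation}

\begin{theorem}\label{thm:cumulative}
For all $n,m\geq1$, $k\geq0$ and $\lambda\vdash n$, the multiplicity of $S^\lambda$ in $V_{\leq k}(K_n^m)$ is the number of pairs $(\ba,T)$ such that
\begin{enumerate}
\item $\ba$ is a necklace of degree $k$ with a nonnegative entry, and
\item $T$ is a semistandard tableau of shape $\lambda$ and content $\mu(\ba)$, with
\[
\mathrm{cocharge}(T)\equiv r(\ba)\pmod{d(\ba)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\ba$ and use the notation of Lemma~\ref{lem:necklace}. Put $r=r(\ba)$ and $\zeta=\exp(2\pi i/d)$. The Frobenius characteristic of $\Ind\chi_c$ is the average of $\chi_c(w)\,p_{\mathrm{type}(w)}$ over the stabilizer.

If $\tau^j$ has order $\ell$, then it permutes the blocks in orbits of size $\ell$. The average of $p_{\mathrm{type}(w)}$ over the coset $S_\mu\tau^j$ is therefore $p_\ell[h_\nu]$, with $\nu$ as in \eqref{eqn:LLT}. Hence
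\begin{equation}\label{eqn:induced}
\Frob\Ind\chi_c=\frac1d\sum_{j=0}^{d-1}\zeta^{rj}\,\widetilde H_\mu(\zeta^{-j}).
\end{equation}
The right side selects the tableaux whose cocharge is congruent to $r$ modulo $d$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:necklace}.
\end{proof}

\begin{example}
Take $m=1$ and $n=4$, so that $g=3$. For $k=2$ the necklaces are $(0,-1,-2,-1)$ and $(0,-1,-1,-2)$. They give $\Frob V_{\leq2}=h_{31}+h_{22}$. For $k=3$ they are $(0,-1,-2,0)$ and $(0,-1,-1,-1)$. They give $h_{31}+h_{211}$, the character of the lattice points of the trimmed permutahedron.

For $k=4$ the necklaces are $(1,0,-1,-2)$, $(0,0,-1,-1)$ and $(0,-1,0,-1)$. The last has $d=2$ and $\mu=(2,2)$, and only the tableau of shape $(3,1)$ has odd cocharge. The total is $h_4+h_{211}+s_{31}$. This again equals $h_{31}+h_{211}$, as it must.
\end{example}

\subsection{Single degrees for prime \texorpdfstring{$n$}{n}}
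Let $\nu$ be a skew shape of size $n$ that is not a connected ribbon. By \cite[Theorem 1.1]{ARR20}, there is a map $\cDes$ from $\SYT(\nu)$ to the nonempty proper subsets of $[n]$ with two properties:
\begin{itemize}
\item $\cDes(T)\cap[n-1]=\Des(T)$ for all $T$;
\item the number of $T$ with $\cDes(T)=J$ does not change when $J$ is rotated modulo $n$.
\end{itemize}
These numbers do not depend on the choice of the map, and Huang \cite{Hua20} constructs such a map explicitly. For every height word $\ba$ we have
\begin{equation}\label{eqn:kostka}
\langle h_{\mu(\ba)},s_\nu\rangle=\#\{T\in\SYT(\nu)\mid\cDes(T)\subseteq I(\ba)\}.
\end{equation}
Indeed, we may rotate $\ba$ so that $n\in I(\ba)$. Then \eqref{eqn:kostka} is the usual count of semistandard tableaux by their standardizations.

For $J\subseteq[n]$ and $j\in\bZ$, let $N_J(j)$ be the number of $y\in\bZ^n$ with sum $j$ that satisfy
\begin{equation}\label{eqn:cylinder}
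y_{i+1}\leq y_i+m-[i\in J]\qquad\text{for all } i\in\bZ/n.
\end{equation}
Let $C_J(j)$ count those with $y\geq0$. The coefficient of $q^j$ in $B_J(q)$ is then $C_J(j)-C_J(j-1)$. The elements of $Y_J$ encode cylindric partitions with entries at most $1$. The next lemma is thus closely related to the simplest case of a positivity conjecture of Corteel, Dousse and Uncu \cite{CDU22}, and we claim no novelty for it.

\begin{lemma}\label{lem:monotone}
Let $n$ be prime and $\varnothing\neq J\subsetneq[n]$. Then $N_J(j)$ does not depend on $j$, and $B_J(q)$ is a polynomial with nonnegative coefficients.
\end{lemma}

\begin{proof}
To a solution $y$ of \eqref{eqn:cylinder} attach the monomial $z^y_*=\prod_iz_i^{u_i}$, where $u_i=y_i+m-[i\in J]-y_{i+1}$. Its degree is $M=mn-|J|$, which is not divisible by $n$. Distinct solutions with the same sum give distinct monomials.

Consider the operator $U=\sum_{i\in\bZ/n}z_i\,\partial/\partial z_{i-1}$ on polynomials of degree $M$. It sends $z_*^y$ to a linear combination of the monomials attached to those $y+e_i$ that satisfy \eqref{eqn:cylinder}.

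On linear forms $U$ is a cyclic shift. Its eigenvalues in degree $M$ are therefore sums of $M$ roots of unity of order dividing $n$. As $n$ is prime, such a sum vanishes only if all $n$ roots occur equally often, which forces $n\mid M$. So $U$ is injective. It follows that
\[
N_J(j)\leq N_J(j+1)\qquad\text{and}\qquad C_J(j)\leq C_J(j+1).
\]
Adding $\one$ shows that $N_J(j+n)=N_J(j)$, so $N_J$ is constant. Finally, $C_J$ is nondecreasing and bounded by $N_J$, so it is eventually constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
The first assertion is Lemma~\ref{lem:monotone}. We prove the formula with $\lambda$ replaced by any skew shape $\nu$ of size $n$ that is not a connected ribbon. By the Murnaghan--Nakayama rule, $\langle p_n,s_\nu\rangle=0$.

Since $n$ is prime, a nonconstant height word has $d(\ba)=1$. Its necklace consists of $n$ words and contributes $h_{\mu(\ba)}$. By \eqref{eqn:induced}, a constant word contributes $h_1^n/n$ plus a multiple of $p_n$. Therefore
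\[
\langle\Frob V_{\leq k},s_\nu\rangle=\frac1n\sum_{\ba}\langle h_{\mu(\ba)},s_\nu\rangle,
\]
where $\ba$ runs over all height words of degree $k$ with a nonnegative entry. This also holds for $k=-1$, when there are no such words.

Insert \eqref{eqn:kostka}, and put $y_i=-1-a_i$. The condition $J\subseteq I(\ba)$ becomes \eqref{eqn:cylinder}, and the sum of $y$ is $g-1-k$. The word $\ba$ has a nonnegative entry exactly when $y\notin\bN^n$. We obtain
\[
\langle\Frob V_{\leq k},s_\nu\rangle=\frac1n\sum_{T\in\SYT(\nu)}\bigl(N_{\cDes(T)}(g-1-k)-C_{\cDes(T)}(g-1-k)\bigr).
\]
Subtract the same identity for $k-1$. The terms $N_J$ cancel by Lemma~\ref{lem:monotone}, and we are left with
\begin{equation}\label{eqn:average}
\sum_kq^k\langle\Frob V_k,s_\nu\rangle=\frac{q^g}{n}\sum_{T\in\SYT(\nu)}B_{\cDes(T)}(q^{-1}).
\end{equation}

Both $B_J$ and the number of tableaux with cyclic descent set $J$ are invariant under rotation of $J$. One rotation changes the sum of the elements of $J$ by $|J|$ modulo $n$, and $|J|$ is invertible modulo $n$. So $J$ has $n$ distinct rotations, exactly one of which has sum congruent to $1$. The sum of the elements of $\cDes(T)$ is congruent to $\maj(T)$. Hence the right side of \eqref{eqn:average} equals the sum in the theorem.
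\end{proof}

\begin{example}
Take $m=1$, $n=5$ and $\lambda=(3,2)$, so that $g=6$. The only tableau with major index congruent to $1$ has rows $124$ and $35$. Its cyclic descent set is $J=\{2,4\}$. The values of $C_J(j)$ for $j\geq0$ are $1,3,5,6,7,7,\dots$, so
\[
B_J(q)=1+2q+2q^2+q^3+q^4.
\]
The graded multiplicity of $S^{(3,2)}$ is thus $q^2+q^3+2q^4+2q^5+q^6$. This agrees with the table in \cite{BR14}.
\end{example}

Two remarks indicate what is left open.

\begin{remark}
The disconnected shape made of one row and one column has Schur function equal to a sum of two consecutive hooks. So the proof above gives a positive formula for such sums, though not for a single hook.

For composite $n$, Lemma~\ref{lem:monotone} can fail. If $n=4$, $m=1$ and $J=\{1,3\}$, then four consecutive values of $N_J$ add up to $10$. Hence $N_J$ is not constant and $B_J$ is not a polynomial. The infinite tails cancel only after summing over tableaux, and we do not know how to cancel them combinatorially.
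\end{remark}

\begin{remark}
The isomorphisms in Theorem~\ref{thm:main} and Corollary~\ref{cor:permutation} come from comparing characters. In particular, we make no claim about whether the specific map from $V(G)$ to the parking space used in \cite{BR14,Woo26} is bijective for every graph. It would be interesting to find a basis of $V_{\leq k}(G)$ on which $\Aut(G)$ visibly acts by the monomial matrices of Theorem~\ref{thm:main}.
\end{remark}

\end{document}
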